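# The evaporation of charged black holes beyond linear waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum-corrected Hawking spectrum of a near-extremal charged black hole has so far been computed by coupling each outgoing wave linearly to one operator in the AdS₂ throat. We show that this omits terms of leading order. For an electric black hole we enumerate the missing couplings and fix them using exact solutions of Einstein–Maxwell theory. They multiply spin-preserving dipole emission near extremality by $(j+\frac12)^2$. They also supply over a third of the di-photon rate that governs the late-time cooling of a bosonic black hole. We obtain the two-particle spectrum at every energy below the spin gap. Its low-energy limit is 2.3 times the value now in use. For magnetic black holes well below 400 solar masses, QED vacuum polarization changes the scaling laws themselves. The luminosity goes as $T^8$ instead of $T^{10}$, the spin gap drops below the Schwarzian scale, and at one solar mass di-photon emission is faster by over 300 orders of magnitude.

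## 1 Introduction

A black hole of very large charge $Q$ radiates mass much faster than charge. Once $M-Q$ falls to
$$E_b=Q^{-3},$$
semiclassical physics fails [2], and the Schwarzian and rotational modes of the throat must be quantized [3]. We set $G=\hbar=c=4\pi\varepsilon_0=1$, so that $r_+\simeq Q$.

Brown, Iliesiu, Penington and Usatyuk [1] worked out the evaporation history in this regime. Their central finding is a bottleneck: a spinless black hole with $M-Q<E_b$ cannot emit one photon, and cools by emitting pairs. Biggs [4] solved for the resulting late-time energy distribution. The method has been extended to absorption [5], rotating black holes [6] and tidal response [7].

To our knowledge, all of these calculations couple a wave linearly to a single throat operator. This looks safe, because nonlinearities cost powers of $Q^{-2}$. But one unit of scaling dimension costs $r_+E_b$, which is also $Q^{-2}$. A nonlinear coupling to a light operator can therefore compete with a linear coupling to a heavier one. Such a light operator exists: the quadrupole has dimension two, while the dipole has dimension three.

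This paper computes the consequences. As in [1], we consider an isolated black hole in flat space and use disk-level Schwarzian correlators and the golden rule, at leading order in $1/Q$.

### Plan for paper

In **Section 2** we collect the known results that we need.

In **Section 3** we derive the leading-order Hamiltonian of an electric black hole in uniform external fields,
$$H=H_{\rm Schw}+\frac{E_b}{2}\Big(\mathbf J-\tfrac32 I\,\mathbf B+\tfrac32K\,\mathbf E\Big)^2-\mathbf J\cdot\mathbf B-\mathbf d\cdot\mathbf E-\boldsymbol\mu\cdot\mathbf B .\tag{1.1}$$
Here $\mathbf d,\boldsymbol\mu$ are the dipole operators of the throat, and the matrices $I,K$ are its electric and magnetic quadrupoles. The shift of $\mathbf J$ is new. It is absent from the single-photon and di-photon rates of [1].

In **Section 4** we compute the corrected rates. The main results are (4.2) and (4.7). At late times a spinless black hole radiates with power
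$$\frac{dE}{dt}=2.9\times10^{-6}\;r_+^{16}E_b^{17/2}(M-Q)^{19/2}.\tag{1.2}$$

In **Section 5** we turn to magnetic black holes, to which [1] applies the electric analysis. Iqbal and Ross [9] observed that such throats support light Alfvén modes. We find the dimensions of these modes including gravitational mixing, and show that they control the evaporation. The much smaller black holes with an electroweak corona are a separate problem, studied in [10].

In **Section 6** we assemble the revised history, and in **Section 7** we list what remains open.

## 2 The Schwarzian and the throat operators

### 2.1 States and correlators

States of spin $j$ have mass $M=Q+\frac12j(j+1)E_b+\varepsilon$ with $\varepsilon\ge0$. Write $k=\sqrt{2\varepsilon/E_b}$. Factors of $e^{S_0}$ cancel in every rate, so we drop them and define
$$\rho(\varepsilon)=\frac{\sinh 2\pi k}{2\pi^2E_b},\qquad \mathcal M_\Delta(\varepsilon,\varepsilon')=\frac{2(E_b/2)^{2\Delta}}{\Gamma(2\Delta)}\,\Gamma(\Delta\pm ik\pm ik'),\tag{2.1}$$
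with a product over all four signs.

Consider a primary whose real components have short-time correlator $\tau^{-2\Delta}$. Its squared matrix element for an allowed transition $j\to j'$, summed over components and final states, is [1,11]
$$\frac{2j'+1}{2j+1}\,\rho(\varepsilon')\,\mathcal M_\Delta(\varepsilon,\varepsilon')\,d\varepsilon'.\tag{2.2}$$

For second-order processes, fix $\varepsilon\ne\varepsilon'$ and put the measure
$$d\nu=\frac{\mathcal M_\Delta(\varepsilon,\varepsilon_I)\,\mathcal M_\Delta(\varepsilon_I,\varepsilon')}{\mathcal M_{2\Delta}(\varepsilon,\varepsilon')}\,\rho(\varepsilon_I)\,d\varepsilon_I\tag{2.3}$$
on the intermediate energy. It has total mass one. Its orthonormal polynomials $p_n$ are the Wilson polynomials with parameters $\Delta\pm ik$, $\Delta\pm ik'$ [12].

Let $F_n=\int Fp_n\,d\nu$. Two Wick contractions contribute to $\langle\varepsilon'|OF(H)O|\varepsilon\rangle\,\langle\varepsilon'|OG(H)O|\varepsilon\rangle^*$:
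$$\text{uncrossed: }\ \mathcal M_{2\Delta}\sum_nF_nG_n,\qquad \text{crossed: }\ \mathcal M_{2\Delta}\sum_n(-1)^nF_nG_n.\tag{2.4}$$
The first is Parseval's identity. The second holds because the $6j$ symbol has the $p_n$ as eigenfunctions with eigenvalues $(-1)^n$; see eq. (A.27) of [13].

### 2.2 Multipole moments

In Einstein–Maxwell theory the primaries have $\Delta=\ell+2$ with $\ell\ge1$, or $\Delta=\ell$ with $\ell\ge2$. Each occurs with both parities [1]. In particular, no single-particle primary is spinless.

The $\ell=1$ primaries are $\mathbf d$ and $\boldsymbol\mu$. The $\ell=\Delta=2$ primaries are symmetric traceless tensors $I$ and $K$. We normalize them so that the electric and magnetic potentials at large $r$ are $\frac32I_{ab}n^an^b/r^3$ and $\frac32K_{ab}n^an^b/r^3$.

Let their orthonormal components be $\lambda_1$ and $\lambda_2$ times unit-normalized primaries. The photon emission rates are $\frac43\omega^3|\mathbf d|^2$ and $\frac1{10}\omega^5|I|^2$. For $T\ll\omega\ll1/Q$, a unit primary has spectral function $\omega^{2\Delta-1}/\Gamma(2\Delta)$, and the photon greybody factors are $\frac49(Q\omega)^8$ for $\ell=1$ and $\frac4{45}(Q\omega)^8$ for $\ell=2$ [1,14]. Matching gives
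$$\frac43\frac{\lambda_1^2}{120}=\frac{Q^8}{2\pi}\frac49,\quad \frac1{10}\frac{\lambda_2^2}{6}=\frac{Q^8}{2\pi}\frac4{45},\qquad\text{so}\qquad \lambda_1^2=\frac{20Q^8}{\pi},\quad\lambda_2^2=\frac{8Q^8}{3\pi}.\tag{2.5}$$
A quadrupole emits four times as many gravitons as photons, so its total rate is $\frac12\omega^5|I|^2$.

## 3 The coupling to radiation

### 3.1 Which terms survive?

The mouth of the throat responds on a time $Q\ll1/\omega$. Integrating it out therefore gives a local worldline Lagrangian, in the sense of [15]. This depends on the external fields, on the primaries, and on the angular velocity $\boldsymbol\Omega$ of the throat relative to inertial frames. We use the equations of motion to trade the acceleration for $\mathbf E$, and the Schwarzian derivative for the conserved mass.

Classical Einstein–Maxwell theory has no scale. The Lagrangian is thus $Q$ times a series, with $Q$-independent coefficients, in $Q\mathbf E$, $Q\mathbf B$, $Q\boldsymbol\Omega$, $Q\partial_t$, $\mathbf d/Q^2$, $I/Q^3$ and so on. Loops correct the coefficients at relative order $Q^{-2}$.

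Set $\delta=QE_b=Q^{-2}$. At energies of order $E_b$,
$$Q\Omega\sim Q\partial_t\sim\delta,\qquad I/Q^3\sim\delta^{5/2},\qquad d/Q^2\sim\delta^{7/2}.\tag{3.1}$$
In general a primary counts as $\delta^{\Delta+1/2}$, where the extra half comes from canonical normalization. A term with no primary cannot change $M$ or $j$.

**One photon.** The field must multiply a vector. The largest candidates are $\mathbf d$, $\boldsymbol\mu$, $I\boldsymbol\Omega$ and $K\boldsymbol\Omega$. All four are of order $\delta^{7/2}$.

**Two photons, between spinless states.** A single primary has no matrix element, however many factors of $\mathbf J$ accompany it. The largest contact term therefore contains two quadrupoles and is of order $\delta^5$. Two dipole vertices joined by an energy denominator give $\delta^7Q/E_b$, which is also $\delta^5$.

Using parity, the terms that we need are
$$L=\tfrac12Q^3\tilde{\boldsymbol\Omega}^2+\tilde{\boldsymbol\Omega}\cdot\mathbf X+\mathbf d\cdot\mathbf E+\boldsymbol\mu\cdot\mathbf B+W,\tag{3.2}$$
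$$\tilde{\boldsymbol\Omega}=\boldsymbol\Omega+c_0\mathbf B,\qquad \mathbf X=c_1I\mathbf B+c_2K\mathbf E.$$
Here $W$ is a linear combination of products of $\mathbf E^2$, $\mathbf B^2$, $\mathbf E\cdot\mathbf B$ with ${\rm tr}\,I^2$, ${\rm tr}\,K^2$, ${\rm tr}\,IK$. The conserved angular momentum is
$$\mathbf J=Q^3\tilde{\boldsymbol\Omega}+\mathbf X.\tag{3.3}$$

### 3.2 Matching to an exact solution

Finding $W$ would ordinarily require third-order black hole perturbation theory. We avoid this by using the Israel–Wilson–Perjés solutions [8]. Any complex harmonic function $U$ on $\mathbb R^3$ gives an exact Einstein–Maxwell solution,
$$ds^2=-|U|^{-2}(dt+\varpi)^2+|U|^2d\mathbf x^2,\qquad\nabla\times\boldsymbol\varpi=-2\,{\rm Im}(\bar U\nabla U),\tag{3.4}$$
with complex Maxwell potential $1-1/U$. Take
$$U=1+\frac Qx+\frac32\frac{(I+iK)_{ab}x^ax^b}{x^5}-(\mathbf E+i\mathbf B)\cdot\mathbf x.\tag{3.5}$$
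This is a black hole with $M=Q$ and arbitrary quadrupoles, placed in arbitrary uniform fields.

We use (3.5) order by order, writing $F$ for either field and $\mathcal I$ for either quadrupole. Each homogeneous piece $\mathbf V$ of the source in (3.4), of degree $p$, is solved by $\boldsymbol\varpi=\mathbf V\times\mathbf x/(p+2)$. The degree $p=-2$ does not occur, so there are no logarithms.

In the throat, $x\to0$, we have
$$U=\frac Qx\left[1+\frac xQ+O(\mathcal Ix^{-2})+O(Fx^2)\right].$$
Relative to AdS₂×S², the part of the solution of order $F^a\mathcal I^b$ therefore contains only the powers
$$x^{2a-2b+n},\qquad n\ge0.\tag{3.6}$$
An expectation value for a primary would appear as $x^{-\Delta}$, and a rotation of the throat as $x^{-1}$.

For axisymmetric data, the angular momentum is the Komar integral plus its Maxwell term, and is independent of the radius. Let $w=-g_{t\phi}/g_{\phi\phi}$, and let $\langle\cdot\rangle$ denote the average over the sphere. At large $x$, to the orders that we need,
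$$J=-\frac{x^4}4\big\langle|U|^4\sin^2\theta\,\partial_xw\big\rangle+x^2\big\langle A_\phi E_x\big\rangle,\qquad w=\frac{\varpi_\phi}{|U|^4x^2\sin^2\theta},\tag{3.7}$$
where $E_x$ is the radial electric field.

**Order $F$.** By (3.6), the throat does not rotate in these coordinates, and $J$ vanishes when evaluated at $x\to0$. At infinity $w\to B$, so $\boldsymbol\Omega=-\mathbf B$. Hence $c_0=1$, which is the familiar gyromagnetic ratio $g=2$.

**Order $F\mathcal I$.** Equation (3.6) again excludes a rotation, so $\tilde{\boldsymbol\Omega}=0$ and $\mathbf J=\mathbf X$. The charge enters $J$ only through $Q/x$, so we may drop it.

First take $U=1+hP_2(\cos\theta)/x^3-iBz$, with $h=\frac32I_{zz}$. Then
$$\varpi_\phi=Bx^2\sin^2\theta\left[1+\frac{h(1+3\cos^2\theta)}{x^3}\right],\qquad w=B+\frac{3Bh\sin^2\theta}{x^3}.$$
We also have $A_\phi=\frac12Bx^2\sin^2\theta$ and $E_x=3hP_2/x^4$. The two terms of (3.7) give $J=(\frac65-\frac15)Bh$.

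Next take $U=1+ihP_2/x^3-Ez$, with $h=\frac32K_{zz}$. Then
$$\varpi_\phi=x^2\sin^2\theta\left[\frac{3h\cos\theta}{x^4}-\frac{Eh(1+3\cos^2\theta)}{x^3}\right],\qquad w=\frac{3h\cos\theta}{x^4}+\frac{Eh(9\cos^2\theta-1)}{x^3}.$$
The order-$Eh$ part of $|U|^4\partial_xw$ is $Eh(21\cos^2\theta+3)/x^4$. With $A_\phi=\frac32h\cos\theta\sin^2\theta/x^2$ and $E_x=E\cos\theta$, we get $J=(-\frac65+\frac15)Eh$. Therefore
$$c_1=-c_2=\tfrac32.\tag{3.8}$$

**Order $F\mathcal I^2$.** At infinity this part of the solution falls at least as fast as $x^{-5}$. It carries no dipole moment and no angular momentum. In the throat, (3.6) allows nothing more singular than $x^{-2}$, so $\mathbf d=\boldsymbol\mu=0$ at this order.

Now compare with (3.2), whose dipole moments are
$$\frac{\partial L}{\partial\mathbf E}=\mathbf d+c_2K\tilde{\boldsymbol\Omega}+\frac{\partial W}{\partial\mathbf E},\qquad \frac{\partial L}{\partial\mathbf B}=\mathbf J+\boldsymbol\mu+c_1I\tilde{\boldsymbol\Omega}+\frac{\partial W}{\partial\mathbf B}.$$
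At order $F\mathcal I^2$, both left-hand sides vanish, and so does every term on the right not involving $W$. Expectation values generated at order $\mathcal I^2$ all carry spin, so they cannot feed into the singlet structures in $W$. We conclude that
$$W=0.\tag{3.9}$$

The Legendre transform of (3.2) with respect to $\boldsymbol\Omega$ now gives (1.1). Although $W$ vanishes, the Hamiltonian contains the contact term $\frac12E_b\mathbf X^2$. Physically, a quadrupole in an external field stores angular momentum. A black hole with $j=0$ must counter-rotate, and this costs energy.

## 4 Neutral particle emission

### 4.1 Single photons

The term $\mathbf J\cdot\mathbf B$ causes no transitions. The dipoles that radiate are
$$\mathbf d-\tfrac32E_bK\mathbf J,\qquad\boldsymbol\mu+\tfrac32E_bI\mathbf J.$$
There is no ordering ambiguity, because $[J_b,I_{ab}]=0$. Distinct primaries do not interfere, so their rates add.

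Operators from spin $j$ to spin $j'$ form the representation $j'\otimes j$. Left multiplication by $\mathbf J$ is the generator of the first factor. Its standard reduced matrix element between total spins 2 and 1 gives
$$\sum|\langle j'|J_bI_{ab}|j\rangle|^2=\frac{[(j+j'+1)^2-4]\,[4-(j-j')^2]}{24}\sum|\langle j'|I_{ab}|j\rangle|^2.\tag{4.1}$$
The constant can be read off at $j=j'=1$. There $I_{ab}\propto\frac12\{J_a,J_b\}-\frac23\delta_{ab}$, for which $J_bI_{ab}=\frac56J_a$ and $I_{ab}I_{ab}=\frac53$, so the ratio is $\frac56$.

From (2.1) and (2.5),
$$\lambda_1^2\mathcal M_3=\frac{Q^8E_b^2}{4\pi}[4+(k+k')^2][4+(k-k')^2]\,\mathcal M_2,\qquad\frac94\frac{E_b^2\lambda_2^2}{24}=\frac{Q^8E_b^2}{4\pi}.$$
Summing over both polarizations, the dipole rate for $|j-j'|\le1\le j+j'$ is
$$\boxed{\begin{aligned}\frac{d\Gamma_{j\to j'}}{d\omega}={}&\frac{2Q^8E_b^2}{3\pi}\,\frac{2j'+1}{2j+1}\,\omega^3\rho(\varepsilon')\,\mathcal M_2(\varepsilon,\varepsilon')\\&\times\Big\{[4+(k+k')^2][4+(k-k')^2]+[(j+j'+1)^2-4][4-(j-j')^2]\Big\}.\end{aligned}}\tag{4.2}$$
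The first term in braces is the result of [1]. The second is new.

**Quantum limit.** The new term vanishes for $0\leftrightarrow1$ and $\frac12\to\frac12$, and is positive for every other transition. For $j'=j$ and $\varepsilon\ll E_b$, the braces equal $4(2j+1)^2$ instead of 16. The rate is enhanced by $(j+\frac12)^2$.

**Semiclassical limit.** Put $2\pi T=kE_b$, $\Omega=jE_b$, $m=j-j'$ and $\tilde\omega=\omega-m\Omega$. At large $j$ and $k$, (4.2) becomes Hawking's formula with greybody factor
$$P_m=\frac49Q^8\omega^3\,\tilde\omega\,(\tilde\omega^2+4\pi^2T^2)\left[\tilde\omega^2+16\pi^2T^2+(4-m^2)\Omega^2\right].\tag{4.3}$$
The replacement $\omega\to\tilde\omega$ used in [1] misses the last term. At $T=0$, that term multiplies the superradiant dipole power by $1+3B(5,4)/B(5,6)=29/2$, where $B$ is the beta function. The quadrupole power, which is larger there, is unchanged.

The bracket in (4.3) collapses to $\omega^2-2m\Omega\omega+8E_b(M-Q)$. This happens only if $c_1^2\lambda_2^2/\lambda_1^2=3/10$. The three numbers in that ratio were obtained independently, so we regard the simplification as a check on (3.8).

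### 4.2 Pairs

Now take $j=0$ and $\varepsilon<E_b$. The black hole emits two quanta with equal $\ell$, and ends with $j'=0$ and $\varepsilon'=\varepsilon-\omega_1-\omega_2$. Define the energy denominators
$$G_i=\frac1{\varepsilon_I+\frac12\ell(\ell+1)E_b-\varepsilon+\omega_i},\qquad G^\pm=\tfrac12(G_1\pm G_2).$$

For $\ell=1$, label the photon types by $u,v\in\{E,B\}$, with $\mathbf d_E=\mathbf d$ and $\mathbf d_B=\boldsymbol\mu$. The amplitude is $\chi_{uv}\delta_{ab}$. Each dipole mode has coupling density $2\omega^3/3\pi$. The golden rule, with a factor $\frac12$ for identical particles, gives
$$\frac{d^2\Gamma}{d\omega_1d\omega_2}=\frac4{3\pi}\omega_1^3\omega_2^3\,\rho(\varepsilon')\sum_{u,v}|\chi_{uv}|^2.\tag{4.4}$$
There are two contributions. They involve different primaries and do not interfere.

**Contact emission.** The singlet part of $\frac12E_b\mathbf X^2$ gives
$$\chi_{EE}=-\tfrac34E_b\,{\rm tr}K^2,\qquad\chi_{BB}=-\tfrac34E_b\,{\rm tr}I^2,\qquad\chi_{EB}=\chi_{BE}=\tfrac34E_b\,{\rm tr}IK.$$
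Self-contractions are diagonal in energy and drop out. What remain are dimension-four primaries, with squared norm $10\lambda_2^4$ for the squares and $5\lambda_2^4$ for ${\rm tr}\,IK$. Thus
$$\sum|\chi|^2_{\rm contact}=\frac9{16}\cdot30\,E_b^2\lambda_2^4\mathcal M_4=\frac{120}{\pi^2}Q^{16}E_b^2\mathcal M_4.\tag{4.5}$$

**Second-order emission.** This is the process of [1], with
$$\chi_{uv}=\tfrac13(\mathbf d_v\cdot G_1\mathbf d_u+\mathbf d_u\cdot G_2\mathbf d_v).$$
The intermediate spin is fixed, so the rotation matrices dressing the two operators cancel in the scalar product. Each Wick contraction then carries a factor of 3 from the vector index.

By (2.4), in units of $\lambda_1^4\mathcal M_6$, each term with $u=v$ gives $\frac83\sum_{\rm even}(G^+_n)^2$. Each term with $u\ne v$ gives $\frac43\big[\sum_{\rm even}(G_n^+)^2+\sum_{\rm odd}(G_n^-)^2\big]$. The total is
$$\sum|\chi|^2_{\rm second}=8\lambda_1^4\mathcal M_6\,\mathcal B_1,\qquad\mathcal B_\ell\equiv\sum_{n\ \rm even}(G_n^+)^2+\frac13\sum_{n\ \rm odd}(G_n^-)^2.\tag{4.6}$$

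**The full spectrum.** For $\ell=2$ the same calculation applies with $\Delta=2$, five components, and coupling density $\omega^5/4\pi$. It contributes $\frac3{2\pi}\lambda_2^4\,\omega_1^5\omega_2^5\,\rho\,\mathcal M_4\mathcal B_2$. Its second-order amplitude is of order $\delta^3$, so contact terms are negligible. Higher $\ell$ is suppressed by powers of $\delta$. Altogether,
$$\boxed{\frac{d^2\Gamma}{d\omega_1d\omega_2}=\frac{32Q^{16}}{3\pi^3}\,\omega_1^3\omega_2^3\,\rho(\varepsilon')\Big[15E_b^2\mathcal M_4+400\,\mathcal M_6\mathcal B_1+\omega_1^2\omega_2^2\,\mathcal M_4\mathcal B_2\Big].}\tag{4.7}$$
This holds throughout $0<\varepsilon<E_b$. The last term includes pairs containing gravitons.

**Low energies.** For $\varepsilon\ll E_b$, the last term is down by $(\varepsilon/E_b)^4$. We also have
$$\mathcal M_4\to\tfrac9{4480}E_b^8,\qquad \mathcal M_6\to\tfrac{25}{9856}E_b^{12},\qquad \mathcal B_1\to4\sigma/E_b^2,$$
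where Appendix A shows that $0.0128<\sigma<0.0130$. Integrating over the division of energy between the photons gives
$$\frac{d\Gamma}{d\varepsilon'}=\frac{s}{105\pi^3}Q^{16}E_b^{10}(\varepsilon-\varepsilon')^7\rho(\varepsilon'),\qquad s=\frac{27}{112}+\frac{2500}{77}\sigma=0.66.\tag{4.8}$$
With $\rho\simeq\sqrt{2\varepsilon'}/(\pi E_b^{3/2})$, the coefficient of the power is $\sqrt2\,s\,B(9,\frac32)/105\pi^4$. This is (1.2).

The integrand of [1], adopted in [4], corresponds to $s=0.29$. The contact term accounts for $0.24$ of the difference. The rest comes from the spin and polarization sums, and from the crossed integral, which we find to be about twice the value reported in [1]. The uncrossed integrals agree.

The final power coefficient printed in [1] is $1.5\times10^{-3}$. It appears to omit a factor $8.2\times10^{-4}$ from the preceding line, and our comparison restores that factor.

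## 5 Magnetic black holes

For an electric black hole in the quantum regime, the horizon field is far below the critical field $B_c=m_e^2/q$, and vacuum polarization is negligible. A magnetic field can exceed $B_c$ without discharging. In this section we couple gravity to one-loop QED.

### 5.1 The throat spectrum

For $B\gg B_c$, the lowest Landau level dominates the Heisenberg–Euler Lagrangian [16]. It contributes
$$\frac{qB}{8\pi^2}\int_0^\infty\frac{d\tau}{\tau^2}\,e^{-m_e^2\tau}\left(1-qE_\parallel\tau\cot qE_\parallel\tau\right),$$
where $E_\parallel$ is the electric field along $\mathbf B$. Expanding, with $\alpha=q^2$,
$$8\pi\mathcal L=\mathbf E^2-\mathbf B^2+\kappa|\mathbf B|\left(E_\parallel^2+\frac{2E_\parallel^4}{15B_c^2}+\dots\right),\qquad\kappa=\frac\alpha{3\pi B_c}.\tag{5.1}$$
We neglect corrections of order $\alpha$ times logarithms of $B/B_c$. Expressed as a mass, $\kappa\simeq410M_\odot$.

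The background is still Reissner–Nordström, but the radial permittivity is $1+R^2/r^2$, where
$$R=\sqrt{\kappa Q}.$$
For $Q\ll\kappa$, the black hole sits inside a dielectric much larger than itself. At $r=R$ the field is still $3\pi B_c/\alpha$, so (5.1) holds throughout the region that matters.

At linear order only the polarization with a radial electric field is affected. General perturbation equations are given in [17]; the following short derivation suffices here.

Let $Y$ be a normalized spherical harmonic and $\Lambda=\ell(\ell+1)$. Set $\delta A=aY$ and shift $d\theta^A\to d\theta^A+h\,\epsilon^{AB}\partial_BY$ in the metric, where $a$ and $h$ are one-forms in the $(t,r)$ plane. The quadratic Lagrangian is
$$8\pi\mathcal L_2=(r^2+R^2)(*da)^2+\frac\Lambda4r^4(*dh)^2-\Lambda(a+Qh)^2-\frac{\Lambda(\Lambda-2)}4r^2h^2.\tag{5.2}$$
Define $D=(r^2+R^2)*da$ and $Z=\frac\Lambda4r^4*dh-QD$, with the convention $*d*d=\Box$. The field equations are
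$$*dD=\Lambda(a+Qh),\qquad *dZ=\tfrac14\Lambda(\Lambda-2)r^2h.\tag{5.3}$$
Eliminating $a$ and $h$ gives
$$\Box D=\frac{\Lambda D}{r^2+R^2}+\frac{4Q}{r^4}(Z+QD),\qquad\nabla\cdot\frac{\nabla Z}{r^2}=\frac{\Lambda-2}{r^4}(Z+QD).\tag{5.4}$$

In the throat $r=Q$. Writing $\eta=1+R^2/Q^2$, the values of $\Delta(\Delta-1)$ are the eigenvalues of
$$\begin{pmatrix}4+\Lambda/\eta&4\\ \Lambda-2&\Lambda-2\end{pmatrix}.\tag{5.5}$$
At $\eta=1$ we recover $\Delta=\ell$ and $\ell+2$. For $\ell=1$, $Z$ is a constant proportional to $J$, and only $D$ propagates. At large $\eta$, the dipole and the lighter branch have
$$\Delta_1\to\frac{1+\sqrt{17}}2,\qquad\Delta_\ell\simeq1+\frac1{\eta C_\ell},\qquad C_\ell=\frac{\Lambda+2}{\Lambda(\Lambda-2)}\quad(\ell\ge2).\tag{5.6}$$
There is a tower of nearly massless modes, but gravitational mixing keeps the dipole heavy. From now on we work to leading order in $Q/R$, with $\omega R\ll1$.

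### 5.2 The luminosity and the spin gap

A light mode has $Z=-QD$. In the throat, (5.3) then gives $a=C_\ell*dD$, and the canonically normalized scalar is $\varphi=\sqrt{C_\ell/4\pi}\,D$. The normal derivative of a massless Dirichlet scalar has boundary correlator $1/\pi\tau^2$. Hence the electrostatic potential at the mouth is
$$\Phi_{\ell m}=2\sqrt{C_\ell}\;Q^{\Delta_\ell-1}O_{\ell m},\tag{5.7}$$
with $O_{\ell m}$ unit-normalized.

The potential is constant across the mouth to leading order, since its gradient is $D/(r^2+R^2)$. For $r\gg Q$ we can drop $h$, and (5.3) becomes
$$\partial_r\big[(r^2+R^2)\partial_r\Phi\big]=\Lambda\Phi.$$
Let $f_\ell(y)$ be the decaying solution, with $y=r/R$ and $f_\ell(0)=1$. In particular,
$$f_1=1-y\,{\rm arccot}\,y,\qquad f_2=\frac2\pi\left[(1+3y^2)\,{\rm arccot}\,y-3y\right]\to\frac8{15\pi y^3}.\tag{5.8}$$

**Luminosity.** Matching the tail of $f_2$ to a quadrupole potential gives $\frac32\sqrt{8\pi/15}\,I_m=8R^3\Phi_{2m}/15\pi$. Using $C_2=\frac13$ and the photon rate $\frac1{10}\omega^5|I|^2$, we find
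$$\frac{d\Gamma_{j\to j'}}{d\omega}=\frac{64R^6Q^{2\Delta_2-2}}{2025\pi^3}\,\frac{2j'+1}{2j+1}\,\omega^5\rho(\varepsilon')\,\mathcal M_{\Delta_2}(\varepsilon,\varepsilon').\tag{5.9}$$
For $E_b\ll T\ll1/R$ and $\Delta\simeq1$, the spectral function is $\omega/(e^{\omega/T}-1)$. Summing the five components gives
$$\frac{dE}{dt}=\frac{512\pi^5}{6075}R^6T^8\,(QT)^{2\Delta_2-2},\qquad2\Delta_2-2\simeq\frac6\eta.\tag{5.10}$$
Maxwell theory would give a power proportional to $Q^8T^{10}$.

**Spin gap.** For a stationary solution, (5.3) makes $a_t+Qh_t$ vanish at the horizon. A throat rotating at $\Omega$ therefore sets up the potential $Q\Omega\cos\theta\,f_1(y)$. Since $f_1'(0)=-\pi/2$, the electrostatic energy is
$$\frac1{8\pi}\cdot\frac{4\pi}3Q^2\Omega^2\cdot\frac{\pi R}2=\frac\pi{12}Q^2R\,\Omega^2.$$
This exceeds the usual rotational energy $\frac12Q^3\Omega^2$. The spin-$j$ spectrum now begins at $Q+\frac12j(j+1)E_{\rm rot}$, where
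$$E_{\rm rot}=\frac6{\pi Q^2R}\ll E_b.\tag{5.11}$$

### 5.3 Pairs

By the counting of Section 3.1, the contact amplitude is of order $\delta^{2\Delta_2+1}$ and the second-order amplitude is of order $\delta^{2\Delta_1-1}$. In Maxwell theory these are equal. Here they are $\delta^3$ and $\delta^{\sqrt{17}}$, so the contact term dominates.

Its coefficient comes from the $E_\parallel^4$ term in (5.1), at $r\sim R$. The other quartic vertices, and the exchange of magnetic perturbations, have $B^{-2}$ in place of $B_c^{-2}$. They are smaller by $(\alpha/3\pi)^2$. Gravitational exchange is further suppressed by powers of $Q/R$.

Apply a uniform field $E$ to a spinless black hole. Then $Z=0$, and the barrier $4Q^2/r^4$ in (5.4) forces $D\to0$ at $r\ll R$. The radial field is $E\cos\theta\,e(y)$, with
$$e(y)=1+\frac2\pi f_1'(y)=\frac2\pi\left(\arctan y+\frac y{1+y^2}\right).$$

The quartic interaction is $\frac{R^2}{60\pi B_c^2}\int dr\,d^2n\;E_r^4$. We keep the term quadratic in $E$ and in the light modes. Its singlet part follows from replacing $\cos^2\theta$ by $\frac13$:
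$$\chi_{EE}=\frac R{15\pi B_c^2}\sum_{\ell\ge2}w_\ell\sum_m\Phi_{\ell m}^2,\qquad w_\ell=\int_0^\infty e(y)^2f_\ell'(y)^2\,dy>0.\tag{5.12}$$

The operator $\sum_mO_{\ell m}^2$ has squared norm $2(2\ell+1)$. Below the spin gap, $\mathcal M_{2\Delta_\ell}\simeq E_b^{4\Delta_\ell}/48$. Substituting into (4.4), and using $1/B_c=3\pi R^2/\alpha Q$, gives (4.8) with $s$ replaced by
$$\boxed{s_{\rm mag}=\frac{6\pi^4}{25\alpha^4}\left(\frac RQ\right)^{10}Q^8\sum_{\ell\ge2}(2\ell+1)\,C_\ell^2\,w_\ell^2\;Q^{-8(\Delta_\ell-1)}.}\tag{5.13}$$
At large $\ell$ we have $f_\ell\simeq e^{-\ell y}$ and $w_\ell\simeq4/\pi^2\ell$, so the sum converges rapidly.

For one solar mass, $Q\simeq9\times10^{37}$ and $R/Q\simeq20$. A rough quadrature gives $w_2\approx0.1$, and so $s_{\rm mag}\sim10^{322}$.

## 6 The revised story of a charged black hole

**Electric black holes.** The alternation between bosonic and fermionic epochs found in [1] survives, and positron emission is unaffected. While the black hole sheds its spin, its dipole spectrum is (4.2). A fermionic black hole ends at $j=\frac12$, where the new term vanishes. We therefore confirm the $t^{-2/9}$ cooling law of [1], with the same rate.

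A bosonic black hole ends at $j=0$ and then radiates according to (4.7). At late times, 36% of its photon pairs come from the contact term. The constant $s$ enters the master equation of [4] only through the unit of time. The attractor distribution and the $t^{-2/17}$ law thus keep their form, but the clock runs 2.3 times faster.

**Magnetic black holes.** For $M\ll410M_\odot$ the history is different. Once $T\ll1/R$, the black hole cools through quadrupole photons with the luminosity (5.10). It enters the Schwarzian regime at $E_b$, but can keep emitting single photons down to the lower scale $E_{\rm rot}$. A bosonic black hole then emits pairs at the rate (5.13).

The table compares the two histories. It suppresses powers of $R/Q$ and $\alpha$ in the timescales, and $O(1/\eta)$ shifts of the exponents.

| | Maxwell theory | Magnetic, $R\gg Q$ |
|---|---|---|
| Low-temperature luminosity | $Q^8T^{10}$ | $R^6T^8$ |
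| Spin gap | $Q^{-3}$ | $6/(\pi Q^2R)$ |
| Time between photons at $E_b$ | $Q^{19}$ | $Q^{15}$ |
| Time to the first photon pair | $Q^{35}$ | $Q^{27}$ |

## 7 Discussion

For electric black holes, (4.2) and (4.7), together with the quadrupole rate of [1], give the dominant neutral emission at leading order in $1/Q$ for every low-lying state.

The magnetic analysis is less complete. We have not computed the dipole rates for $1\to0$ and $\frac12\to\frac12$, which fix the prefactor of the fermionic cooling law. Nor have we computed the rates in the crossover $R\sim Q$, although (5.5) holds there. Heavier charged fermions contribute to $\kappa$ in inverse proportion to their squared mass. We have neglected them, along with hadronic effects.

Equation (4.3) is a prediction for classical scattering off a slowly rotating Kerr–Newman black hole. Recent work on those perturbations [18] should allow a direct test of (3.8).

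## Appendix A: The low-energy sum

At $k=k'=0$, the measure (2.3) is the Wilson measure with all four parameters equal to 3. We need
$$\sigma=\sum_{n\ \rm even}\gamma_n^2,\qquad\gamma_n=\int\frac{p_n\,d\nu}{k_I^2+2}.$$

By the Wilson recurrence [12], multiplication by $k_I^2+2$ is a tridiagonal matrix. With $N=n+5$, its diagonal entries and squared off-diagonal entries are
$$a_n=\tfrac12N(N+1)-4,\qquad b_n=\frac{N^4(N^2-25)}{4(4N^2-1)}.$$
The $\gamma_n$ form the first column of the inverse matrix. In terms of the continued fraction $D_n=a_n-b_{n+1}/D_{n+1}$,
$$\gamma_0=1/D_0,\qquad\gamma_n^2=\gamma_{n-1}^2\,b_n/D_n^2.$$

We claim that $\frac14N(N+2)\le D_n\le a_n$. Both bounds hold at the last step of any truncation. Suppose they hold at $n+1$. Using $b_n\le\frac1{16}N^2(N^2-\frac{99}4)$, we get
$$D_n\ge\frac{N(N+2)}4+\frac{23}{16}-\frac{83}{8(N+3)}\ge\frac{N(N+2)}4,$$
since $N\ge5$. The upper bound is immediate, so the claim follows by downward induction.

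Starting from $35.75\le D_6\le62$, six steps of the recursion give:

| $n$ | 5 | 4 | 3 | 2 | 1 | 0 |
|---|---|---|---|---|---|---|
| $D_n\ge$ | 30.64 | 25.66 | 20.92 | 16.51 | 12.52 | 9.010 |
| $D_n\le$ | 39.27 | 29.04 | 22.21 | 16.95 | 12.65 | 9.029 |

It follows that
$$0.0400<\frac{\gamma_2^2}{\gamma_0^2}<0.0431,\qquad0.0042<\frac{\gamma_4^2}{\gamma_0^2}<0.0067,\qquad\frac{\gamma_6^2}{\gamma_0^2}<0.0019.$$
For the tail, $b_n/D_n^2\le N^2/(N+2)^2$. The product telescopes to $\gamma_n^2\le\gamma_6^2\,\big[156/((n+6)(n+7))\big]^2$, so the even terms with $n\ge8$ sum to less than $1.7\,\gamma_6^2$. Adding these contributions gives $0.0128<\sigma<0.0130$.

## References

1. A. R. Brown, L. V. Iliesiu, G. Penington, M. Usatyuk, *The evaporation of charged black holes*, arXiv:2411.03447.
2. J. Preskill, P. Schwarz, A. Shapere, S. Trivedi, F. Wilczek, Mod. Phys. Lett. A **6** (1991) 2353.
3. L. V. Iliesiu, G. J. Turiaci, arXiv:2003.02860.
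4. A. Biggs, arXiv:2503.02051.
5. R. Emparan, S. Trezzi, arXiv:2507.03398.
6. S. Maulik, X. Meng, L. A. Pando Zayas, arXiv:2501.08252; S. Luo, L. A. Pando Zayas, arXiv:2601.06720.
7. P. A. Cano, M. David, R. Emparan, S. Trezzi, arXiv:2610.17259; A. Bhattacharjee, M. Saha, M. V. S. Saketh, arXiv:2610.03708.
8. Z. Perjés, Phys. Rev. Lett. **27** (1971) 1668; W. Israel, G. A. Wilson, J. Math. Phys. **13** (1972) 865.
9. N. Iqbal, S. F. Ross, arXiv:2103.01920.
10. J. Maldacena, arXiv:2004.06084; A. Almheiri, B. Lao, J. Maldacena, arXiv:2611.35086.
11. T. G. Mertens, G. J. Turiaci, H. L. Verlinde, arXiv:1705.08408.
12. J. A. Wilson, SIAM J. Math. Anal. **11** (1980) 690.
13. D. L. Jafferis, D. K. Kolchmeyer, B. Mukhametzhanov, J. Sonner, arXiv:2209.02131, building on W. Groenevelt, *The Wilson function transform*, Int. Math. Res. Not. (2003).
14. L. C. B. Crispino, A. Higuchi, E. S. Oliveira, Phys. Rev. D **80** (2009) 104026.
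15. W. D. Goldberger, I. Z. Rothstein, arXiv:hep-th/0511133.
16. W. Heisenberg, H. Euler, Z. Phys. **98** (1936) 714; J. S. Heyl, L. Hernquist, J. Phys. A **30** (1997) 6485.
17. K. Nomura, D. Yoshida, J. Soda, arXiv:2004.07560.
18. P. Hintz, arXiv:2609.33661; K. Destounis, arXiv:2612.02618.
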